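\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb,physics}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ds}{\delta^{\mathrm{s}}}
\newcommand{\df}{\delta^{\mathrm{f}}}
\begin{document}
\title{Randomly weighted graphs of the most probable transitions\\
count the kinetic relaxation modes exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The connected components, or metabasins, of the graph of most probable transitions of $e^{\tau K}$ have been observed to merge near the slowest relaxation times of the rate matrix $K$. We show that this correspondence can fail by an exponentially large factor, and that a small change of the graph turns it into an exact law. If self-transitions are admitted and each destination carries one quenched random weight, the mean number of metabasins equals $\sum_l e^{\lambda_l\tau}$, where $\lambda_l$ are the eigenvalues of $K$. This holds for every system with detailed balance, at any temperature and with any degeneracy. When $k$ modes are slow, a single graph gives both their number and the space that they span, with errors bounded by universal multiples of a spectral sum. For an isolated mode, the probability that at least $k$ metabasins remain is $e^{\lambda_k\tau}$ at all $\tau$, up to an error linear in the ratios of time scales apart from a logarithm. We also derive a correction formula whose error is exponentially small in the separation of time scales. All statements are proved.
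\end{abstract}
\maketitle

\section{introduction}

Relaxations in glass formers, biomolecules, and atomic clusters are commonly modeled as hopping among $n$ discrete states \cite{wales,BPN}. The occupation probabilities $\vb*{p}=(p_1,\dots,p_n)$ then obey
\begin{equation}
\frac{d}{dt}\vb*{p}=K\vb*{p},
\end{equation}
where $K_{ij}$ ($i\neq j$) is the rate of the hop $j\to i$ and each column of $K$ sums to zero. For an ergodic system with detailed balance, the eigenvalues of $K$ are ordered as
\[
0=\lambda_1>\lambda_2\geqslant\dots\geqslant\lambda_n .
\]
The eigenvector $\vb*{v}_1=\vb*{\pi}$ is the equilibrium, and $\vb*{v}_2,\vb*{v}_3,\dots$ are the relaxation modes. Simulations and experiments usually supply the transition probability matrix $T(\tau)=e^{\tau K}$ at a lag time $\tau$, whose eigenvalues are $\bar\lambda_l=e^{\lambda_l\tau}$.

The relation between the slow modes and long-lived groups of states has been approached from several sides. Graph algorithms \cite{cameron} and potential theory \cite{BEGK} give the slow eigenvalues asymptotically in the metastable limit. Reductions of $K$ to selected states, with error bounds, were developed in \cite{IOS,FL}. Perron cluster analysis \cite{DW} and higher-order Cheeger inequalities \cite{LOT,Li} construct the groups from eigenvectors, which have to be computed first.

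The rigorous work closest to ours is that of Avena and Gaudilli\`ere \cite{AG}. They generate random spanning forests from trajectories of $K$, and the mean number of trees is $\sum_l(1-\lambda_l\tau)^{-1}$. Such forests have since been used to estimate spectra \cite{barthelme} and to reconstruct $\tr e^{\tau K}$ \cite{entropy}. A fast mode fades from this count only as $1/\tau$, so that isolating the slow modes can require a ratio of time scales of order $n$.

Okushima, Niiyama, Ikeda, and Shimizu \cite{ONIS} proposed a method that works directly with $T(\tau)$. They joined each state to the most probable destination other than itself and called the connected components metabasins. In a 48-state model, the metabasins merged at times $\tau_k$ comparable to $-1/\lambda_k$, and the merging patterns resembled $\vb*{v}_k$. For $\lambda_2=-0.089$, for example, they obtained $-1/\tau_2=-0.036$, which a correction formula improved to $-0.078$. The evidence was numerical, and no error bound was given. Their later work \cite{ONIS2} turned to mean first passage times.

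In this paper, after fixing the model in Sec.~\ref{sec:model}, we show in Sec.~\ref{sec:graph} that the graph of \cite{ONIS} can misplace or miss a slow mode. We then introduce a randomly weighted version whose number of metabasins, $N(\tau)$, satisfies
\begin{equation}
\E N(\tau)=\sum_{l=1}^n e^{\lambda_l\tau}
\label{eq:main}
\end{equation}
exactly. In Sec.~\ref{sec:single}, we prove that one realization of this graph already gives the number and the span of the slow modes. In Sec.~\ref{sec:merge}, we determine how the metabasins disappear as $\tau$ grows. A correction formula with an error bound, degenerate rates, and a variant with strictly monotone mergings are treated in Sec.~\ref{sec:disc}.

\section{model\label{sec:model}}

We assume only that $K$ is irreducible and that $K_{ij}\pi_j=K_{ji}\pi_i$, with $\sum_i\pi_i=1$. Arrhenius models on arbitrary connected landscapes are included. Then $T=T(\tau)$ has positive elements for $\tau>0$, and it is self-adjoint and positive definite for the inner product
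\[
\langle\vb*{p},\vb*{p}'\rangle=\sum_i p_ip'_i/\pi_i .
\]
Norms and orthogonal projections refer to this product. We take the $\vb*{v}_l$ orthonormal and write $P_k$ for the projector onto $\vb*{v}_1,\dots,\vb*{v}_k$.

How clearly exactly $k$ modes survive at time $\tau$ is measured by
\begin{equation}
\delta_k=\ds_k+\df_k,\quad
\ds_k=\sum_{l\leqslant k}(1-\bar\lambda_l),\quad
\df_k=\sum_{l>k}\bar\lambda_l .
\end{equation}
We also use
\begin{equation}
V=\tr T-\tr T^2=\sum_l\bar\lambda_l(1-\bar\lambda_l),
\end{equation}
which satisfies $V\leqslant\delta_k$ for every $k$.

Let $\delta_k^*=\inf_{\tau>0}\delta_k(\tau)$, so that $\delta_1^*=\delta_n^*=0$. For $1<k<n$, we have $\delta_k\leqslant(k-1)|\lambda_k|\tau+ne^{\lambda_{k+1}\tau}$. Choosing $|\lambda_{k+1}|\tau=\ln(n/r_k)$ gives
\begin{equation}
\delta_k^*\leqslant r_k\Bigl(1+\ln\frac{n}{r_k}\Bigr),\qquad
r_k=(k-1)\frac{\lambda_k}{\lambda_{k+1}} .
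\label{eq:gap}
\end{equation}
Thus, the number of fast modes enters only through its logarithm.

As in diffusion maps \cite{CL}, we represent state $j$ by the vector $\vb*{x}_j=T^{1/2}\vb*{e}_j$, where $\vb*{e}_j$ is the distribution concentrated on $j$. We set
\[
d_j=\|\vb*{x}_j\|,\qquad
\vb*{u}_j=\vb*{x}_j/d_j,\qquad
\rho_{ij}=\langle\vb*{u}_i,\vb*{u}_j\rangle .
\]
Since $\langle\vb*{x}_i,\vb*{x}_j\rangle=T_{ij}/\pi_i$, we have
\begin{equation}
T_{ij}=\pi_id_id_j\rho_{ij},\qquad m_j\equiv T_{jj}=\pi_jd_j^2 .
\label{eq:geom}
\end{equation}
The $\vb*{x}_j$ are linearly independent, and hence $0<\rho_{ij}<1$ for $i\neq j$. Also, $d_j\geqslant\langle\vb*{v}_1,\vb*{x}_j\rangle=1$.

Two sum rules will be needed. First, $\sum_j\pi_j\langle\vb*{v}_l,\vb*{x}_j\rangle^2=\bar\lambda_l$ gives
\begin{equation}
\begin{aligned}
\sum_jm_j\|P_k\vb*{u}_j\|^2&=k-\ds_k,\\
\sum_jm_j\|(1-P_k)\vb*{u}_j\|^2&=\df_k .
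\end{aligned}
\label{eq:sum1}
\end{equation}
Second, the weights
\begin{equation}
\omega_{ij}=T_{ij}m_j=m_im_j\rho_{ij}\,d_j/d_i
\label{eq:omega}
\end{equation}
sum to $\tr T$. Because $m_im_j\rho_{ij}\leqslant(\omega_{ij}+\omega_{ji})/2$ and $m_im_j\rho_{ij}^2=T_{ij}T_{ji}$, it follows that
\begin{equation}
\sum_{i,j}m_im_j\rho_{ij}(1-\rho_{ij})\leqslant V .
\label{eq:sum2}
\end{equation}

\section{Most probable path graph of $T(\tau)$\label{sec:graph}}

In this section, we first explain why the graph has to be changed, and then derive Eq.~\eqref{eq:main}.

\subsection{Graph without weights\label{sec:fail}}

Consider two funnels $\{1,2\}$ and $\{3,4\}$. The rates of $1\to2$ and $3\to4$ are $\alpha=e^{-\beta\Delta}$, and the reverse rates are $1$. The rates of $1\leftrightarrow3$ and $2\leftrightarrow4$ are $\kappa=e^{-\beta B}$. Here $\beta$ is the inverse temperature, and $\kappa<\alpha<1/2$. The slowest mode has $\lambda_2=-2\kappa$.

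The motions within and between the funnels are independent. With $y=e^{-(1+\alpha)\tau}$ and $h=\tanh\kappa\tau$, we therefore have
\begin{gather*}
\frac{T_{31}}{T_{11}}=\frac{T_{41}}{T_{21}}=\frac{T_{32}}{T_{12}}=h,\\
\frac{T_{31}}{T_{21}}=\frac{h(1+\alpha y)}{\alpha(1-y)},\qquad
\frac{T_{42}}{T_{12}}=\frac{h(\alpha+y)}{1-y}.
\end{gather*}
The last ratio is below $h/\tanh[(1+\alpha)\tau/2]<1$, so that $2$ always points to $1$. The ratio $T_{31}/T_{21}$ starts at $\kappa/\alpha<1$ and exceeds $1$ when $h\geqslant\alpha$. Hence, the two metabasins of \cite{ONIS} merge at a time $\tau_2$ with
\begin{equation}
|\lambda_2|\tau_2\leqslant2\operatorname{artanh}\alpha\simeq2e^{-\beta\Delta}.
\end{equation}
The estimate $-1/\tau_2$ is wrong by a factor that grows exponentially with $\beta$.

If state $4$ is deleted, the graph is connected at every $\tau$, because each component contains at least two states. A mode of rate at most $2\kappa$ is still present, as the indicator of state $3$ shows when used as a trial function. There is then no merging to which a correction could be applied.

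Merely admitting self-transitions does not help either. In the four-state model, $T_{11}$ and $T_{33}$ are the largest elements of their columns at all $\tau$, and the funnels never merge.

\subsection{Graph with random weights}

We draw independent exponential random variables $\xi_1,\dots,\xi_n$ of unit mean, once for all initial states and all lag times. The \emph{weighted graph} has one arrow $j\to g(j)$ from each state, where
\begin{equation}
g(j)=\operatorname*{arg\,max}_{1\leqslant i\leqslant n}\ \frac{T_{ij}(\tau)}{\xi_i}
\label{eq:g}
\end{equation}
and $i=j$ is allowed. At a given $\tau$, ties have probability zero. The weight amounts to a quenched shift $\beta^{-1}\ln\xi_i$ of the free energy of destination $i$. Drawing the graph takes $O(n^2)$ operations.

We call the connected components metabasins, and the states with $g(a)=a$ \emph{roots}. The set of roots is denoted by $R$. The symbols $\Prob$ and $\E$ refer to the $\xi_i$.

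We will repeatedly use an elementary property of exponential variables. For positive constants $c_i$,
\begin{equation}
\Prob\Bigl(\frac{\xi_a}{c_a}=\min_i\frac{\xi_i}{c_i}\Bigr)=\frac{c_a}{\sum_ic_i},
\label{eq:race}
\end{equation}
and the minimum is exponential with rate $\sum_ic_i$, independently of where it is attained. This is the Gumbel-max rule \cite{yellott}. Shared exponential variables have also been used to couple distributions \cite{AS} and to decompose graphs \cite{MPX}.

Let $W_i=\pi_id_i/\xi_i$. By Eq.~\eqref{eq:geom}, $g(j)$ maximizes $W_i\rho_{ij}$. If $g(j)=i\neq j$, then
\[
W_i>W_i\rho_{ij}\geqslant W_j .
\]
Hence, $W$ increases along every arrow that is not a self-loop, and each metabasin is a tree with exactly one root. A similar acyclicity, also due to positive definiteness, was found by van Dongen for the Markov cluster process \cite{vD}.

Equation~\eqref{eq:race} gives $\Prob(g(j)=i)=T_{ij}$, and in particular
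\begin{equation}
\Prob(j\in R)=m_j .
\label{eq:one}
\end{equation}
Summing over $j$, we obtain $\E N=\E|R|=\tr T$, which is Eq.~\eqref{eq:main}. Since distinct exponentials are linearly independent, the mean number of metabasins determines every $\lambda_l$ together with its multiplicity.

\section{Metabasins of a single graph\label{sec:single}}

The trace could of course be read from $T$ itself. The graph is useful because it also shows where the slow modes are located, and for this we need to control individual realizations.

\subsection{Number of metabasins}

We show that, for every $k$ and $\tau$,
\begin{equation}
\Prob(N\neq k)\leqslant\E|N-k|\leqslant\delta_k+2V\leqslant3\delta_k .
\label{eq:count}
\end{equation}
The order of this bound is optimal. Indeed, Eq.~\eqref{eq:main} implies $\E|N-k|\geqslant|\df_k-\ds_k|$, and $\E|N-k|=\delta_k$ for $k=1$ and $k=n$.

The key is that similar states are unlikely to be roots together:
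\begin{equation}
\Prob(i,j\in R)\leqslant2m_im_j(1-\rho_{ij})\qquad(i\neq j).
\label{eq:pair}
\end{equation}
To see this, write $\xi_i=m_iz$ and $\xi_j=m_jz'$. Both states are roots when $\xi_l\geqslant\max(zT_{li},z'T_{lj})$ for all $l$. For $l=i,j$, this condition restricts $r=z'/z$ to
\[
\rho_{ij}\,\frac{d_i}{d_j}\leqslant r\leqslant\frac{1}{\rho_{ij}}\,\frac{d_i}{d_j}.
\]
Integrating out the other $\xi_l$, we get
\[
\Prob(i,j\in R)=m_im_j\iint e^{-\sum_l\max(zT_{li},\,z'T_{lj})}\,dz\,dz'
\]
over this region. The sum in the exponent is at least $\max(z,z')$. The integral is therefore at most
\[
\int\frac{dr}{\max(1,r)^2}=\int e^{-|\ln r|}\,d\ln r ,
\]
where $\ln r$ runs over an interval of length $2\ln(1/\rho_{ij})$. The largest value, $2(1-\rho_{ij})$, is reached when the interval is centered at zero. This proves Eq.~\eqref{eq:pair}.

Let $Y=\sum_{a\neq b}\rho_{ab}$, where the sum is over ordered pairs of roots. Equations~\eqref{eq:pair} and \eqref{eq:sum2} give
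\begin{equation}
\E Y\leqslant2V ,
\label{eq:Y}
\end{equation}
so that the vectors of the roots are nearly orthogonal when $V$ is small.

Next, any $N$ unit vectors with nonnegative overlaps of total $Y$ satisfy
\begin{equation}
\sum_a\|P_k\vb*{u}_a\|^2\leqslant\min(N,k)+Y/2 .
\label{eq:gram}
\end{equation}
The bound by $N$ is obvious. For $N>k$, the left-hand side is at most the sum of the $k$ largest eigenvalues of the Gram matrix $(\rho_{ab})$. Each off-diagonal pair obeys
\[
\begin{pmatrix}0&\rho_{ab}\\ \rho_{ab}&0\end{pmatrix}\preceq
\frac{\rho_{ab}}{2}\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
Hence, the Gram matrix is bounded by the identity plus a positive semidefinite matrix of trace $Y/2$, and Eq.~\eqref{eq:gram} follows.

Averaging Eq.~\eqref{eq:gram} over the weights, with Eqs.~\eqref{eq:sum1}, \eqref{eq:one}, and \eqref{eq:Y}, we find $\E\min(N,k)\geqslant k-\ds_k-V$. With $x_+=\max(x,0)$ and Eq.~\eqref{eq:main}, this reads
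\begin{equation}
\E(k-N)_+\leqslant\ds_k+V,\qquad
\E(N-k)_+\leqslant\df_k+V .
\label{eq:sides}
\end{equation}
The sum of these inequalities is Eq.~\eqref{eq:count}.

\subsection{Members of metabasins}

The \emph{core} $C_a$ of a metabasin consists of the states that point directly to its root $a$, including $a$. The other states are called \emph{peripheral}.

For a nonempty set $A$, let $\pi(A)=\sum_{j\in A}\pi_j$. Let $q(A)$ be the probability of being outside $A$ at time $\tau$ after a start from the local equilibrium in $A$:
\begin{equation}
1-q(A)=\sum_{i,j\in A}\frac{T_{ij}\pi_j}{\pi(A)}
=\frac{\bigl\|\sum_{j\in A}\pi_j\vb*{x}_j\bigr\|^2}{\pi(A)} .
\label{eq:q}
\end{equation}
We write $Q=\sum_{a\in R}q(C_a)$, and $\Pi$ for the projector onto the span of the local equilibria in the cores. We show that, for every $k$ and $\tau$,
\begin{gather}
\E Q\leqslant11V,\qquad \E\,\pi(\text{peripheral states})\leqslant5V,
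\label{eq:leak}\\
\E\|\Pi-P_k\|_F^2\leqslant23\delta_k ,
\label{eq:proj}
\end{gather}
where $\|\cdot\|_F$ is the Frobenius norm. That is, for small $\delta_k$ the cores are long-lived, they carry almost all of the equilibrium probability, and their local equilibria nearly span the slow modes.

We first compute the probability that $j$ lies in the core of $a$. Put
\[
X_{aj}=\frac{T_{aj}}{T_{aa}}=\rho_{aj}\frac{d_j}{d_a},\qquad
b_{aj}=\sum_l(X_{aj}T_{la}-T_{lj})_+ .
\]
Equation~\eqref{eq:race} with $c_l=\max(T_{lj},X_{aj}T_{la})$ gives
\begin{equation}
\Prob\bigl(g(j)=a,\ g(a)=a\bigr)=\frac{T_{aj}}{1+b_{aj}} .
\label{eq:core}
\end{equation}

To bound $b_{aj}$, let $\sigma_{ij}=1-\rho_{ij}^2$. We claim that
\begin{equation}
(\rho_{la}\rho_{aj}-\rho_{lj})_+\leqslant\rho_{la}\rho_{aj}\min(1,S),
\label{eq:angle}
\end{equation}
where $S=\sigma_{la}+\sigma_{aj}$. For $S\geqslant1$, this follows from $\rho_{lj}>0$. For $S<1$, put $w=\sigma_{la}\sigma_{aj}$. Decomposing $\vb*{u}_l$ and $\vb*{u}_j$ along $\vb*{u}_a$ shows that the left-hand side is at most $\sqrt w$. It thus suffices that $w\leqslant(1-S+w)S^2$. This is equivalent to $w(1+S)\leqslant S^2$, which holds because $w\leqslant S^2/4$.

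Multiplying Eq.~\eqref{eq:angle} by $\pi_ld_ld_j$ and summing over $l$, we obtain
\begin{equation}
b_{aj}\leqslant X_{aj}\zeta_{aj},\quad
\zeta_{aj}=\min\Bigl(1,\sigma_{aj}+\sum_lT_{la}\sigma_{la}\Bigr).
\label{eq:b}
\end{equation}

We abbreviate $[f]=\sum_{a,j}\omega_{ja}f_{aj}$ and $\Sigma=[\sigma]$. From Eq.~\eqref{eq:omega}, we have $[1]=\tr T$ and $[X]=\tr T^2$. Also, $\omega_{ja}X_{aj}^2=\omega_{aj}\rho_{aj}^2$ gives $[X^2]=\tr T-\Sigma$. Therefore,
\begin{equation}
[(X-1)^2]=2V-\Sigma,\qquad[\zeta]\leqslant2\Sigma .
\label{eq:moments}
\end{equation}
In particular, $\Sigma\leqslant2V$.

Now, Eq.~\eqref{eq:q} and $\|\sum_{j\in C_a}\pi_j(\vb*{x}_j-\vb*{x}_a)\|^2\geqslant0$ imply
\[
1-q(C_a)\geqslant\sum_{j\in C_a}\pi_jd_a^2\,(2X_{aj}-1).
\]
We sum over the roots and average with Eq.~\eqref{eq:core}. Since $\pi_jd_a^2T_{aj}=\omega_{ja}$, the result is
\begin{align*}
\tr T-\E Q&\geqslant\Bigl[\frac{2X-1}{1+b}\Bigr]\\
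&\geqslant\tr T-2V-[(2X-1)_+X\zeta].
\end{align*}
For $X\geqslant0$, we have $(2X-1)_+X\leqslant\frac92(X-1)^2+2$. With $\zeta\leqslant1$ and Eq.~\eqref{eq:moments}, this yields
\[
\E Q\leqslant2V+\tfrac92(2V-\Sigma)+4\Sigma\leqslant11V .
\]

By Eqs.~\eqref{eq:core} and \eqref{eq:b}, state $j$ is peripheral with probability at most $\sum_aT_{aj}X_{aj}\zeta_{aj}$. Using $\pi_jT_{aj}\leqslant\omega_{ja}$ and $X\leqslant(X-1)^2+\frac54$, we bound the mean peripheral weight by $2V-\Sigma+\frac52\Sigma\leqslant5V$. This completes the proof of Eq.~\eqref{eq:leak}.

Finally, Eq.~\eqref{eq:q} gives $\tr\Pi T=N-Q$, while $\tr\Pi T\leqslant\tr\Pi P_k+\df_k$. Hence,
\begin{align}
\|\Pi-P_k\|_F^2&=N+k-2\tr\Pi P_k\nonumber\\
&\leqslant k-N+2Q+2\df_k .
\label{eq:det}
\end{align}
The mean of the last expression is at most $\delta_k+22V$, which proves Eq.~\eqref{eq:proj}.

Note here that each realization can be checked without knowing the spectrum. The quantity
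\[
\hat\delta=\tr T-N+2Q
\]
is computed from $T$ and the graph, and its mean is at most $22V$. Since $\tr\Pi T\leqslant\sum_{l\leqslant N}\bar\lambda_l$, we have $\ds_N\leqslant Q$ and $\df_N\leqslant\tr T-N+Q$. Together with Eq.~\eqref{eq:det}, this shows that every realization satisfies
\begin{equation}
\delta_N\leqslant\hat\delta,\qquad\|\Pi-P_N\|_F^2\leqslant2\hat\delta .
\label{eq:cert}
\end{equation}

\section{Mergings of metabasins\label{sec:merge}}

The bounds of Sec.~\ref{sec:single} are informative on the plateaus between relaxation times. They say little at $\tau\sim-1/\lambda_k$, where the mergings take place. In this section, we show that a gap after the $k$th mode separates the count at \emph{all} lag times:
\begin{equation}
\Bigl|\E\min\bigl(N(\tau),k\bigr)-\sum_{l\leqslant k}e^{\lambda_l\tau}\Bigr|\leqslant13\delta_k^* .
\label{eq:uniform}
\end{equation}
We fix a reference time $s>0$ and prove the bound with $\delta_k(s)$ in place of $\delta_k^*$, treating $\tau\leqslant s$ and $\tau\geqslant s$ in turn. Taking the infimum over $s$ then gives Eq.~\eqref{eq:uniform}.

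\subsection{$\tau\leqslant s$ case}

We first show that every fixed nonempty set $A$ satisfies
\begin{equation}
\Prob(A\text{ contains a root})\geqslant1-q(A).
\label{eq:set}
\end{equation}
Let $\nu_i=\pi_id_i$ and $\nu=\sum_{i\in A}\nu_i$, and consider the state of $A$ with the largest $W$. It is $j$ with probability $\nu_j/\nu$, and $z=1/W_j$ is independently exponential with rate $\nu$. No state of $A$ can have $W_i\rho_{ij}>W_j$. Hence, $j$ is a root provided that $\xi_i>z\nu_i\rho_{ij}$ for all $i\notin A$.

With $c_j=\sum_{i\notin A}\nu_i\rho_{ij}$, the probability of this event is
\[
\sum_{j\in A}\frac{\nu_j}{\nu}\,\frac{\nu}{\nu+c_j}
\geqslant\frac{\nu^2}{\nu^2+\sum_{j\in A}\nu_jc_j},
\]
by Jensen's inequality. Since $\nu_i\nu_j\rho_{ij}=T_{ij}\pi_j$, the sum in the denominator is $\pi(A)q(A)$. Moreover, $\rho_{ij}\leqslant1$ gives $\nu^2\geqslant\pi(A)(1-q(A))$. These two facts prove Eq.~\eqref{eq:set}.

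By Eqs.~\eqref{eq:sides} and \eqref{eq:leak}, there is a realization at time $s$ with $(k-N)_++Q\leqslant13\delta_k(s)$. We keep $\min(N,k)$ of its cores as fixed sets. The right-hand side of Eq.~\eqref{eq:q} is a combination of the $\bar\lambda_l$ with fixed nonnegative coefficients. The escape probabilities of these sets at $\tau\leqslant s$ therefore do not exceed those at $s$.

Applying Eq.~\eqref{eq:set} to each of the sets, we obtain
\[
k-13\delta_k(s)\leqslant\E\min\bigl(N(\tau),k\bigr)\leqslant k .
\]
Since $\sum_{l\leqslant k}e^{\lambda_l\tau}$ lies between $k-\delta_k(s)$ and $k$, the required bound holds for $\tau\leqslant s$.

Equation~\eqref{eq:set} also shows that slow modes are not missed in the absence of a gap. Li's theorem \cite{Li} states that any weighted graph, with self-loops allowed, has $k$ disjoint nonempty sets of conductance at most $C\sqrt{\mu_k\ln(k+1)}$. Here $\mu_k$ is the $k$th smallest eigenvalue of the normalized Laplacian, and $C$ is an absolute constant. For the edge weights $T_{ij}\pi_j$, the conductance is $q$ and $\mu_k=1-\bar\lambda_k$. Hence, whatever the faster modes are,
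\begin{equation}
\Prob\bigl(N(\tau)<k\bigr)\leqslant Ck\sqrt{|\lambda_k|\tau\ln(k+1)} .
\end{equation}
Li's theorem is not used elsewhere in this paper.

\subsection{$\tau\geqslant s$ case}

Here, we examine the roots at time $\tau$ through their vectors $\vb*{u}_a(s)$ at the earlier time $s$. By Lagrange's identity in the basis $\{\vb*{v}_l\}$,
\[
m_im_j(1-\rho_{ij}^2)=\pi_i\pi_j\bigl(\|\vb*{x}_i\|^2\|\vb*{x}_j\|^2-\langle\vb*{x}_i,\vb*{x}_j\rangle^2\bigr)
\]
is a combination of the products $\bar\lambda_l\bar\lambda_{l'}$ with fixed nonnegative coefficients. It is therefore nonincreasing in $\tau$, and so is $m_j$.

Using $1-\rho\leqslant1-\rho^2\leqslant2(1-\rho)$ in Eq.~\eqref{eq:pair}, we get
\begin{align*}
\Prob\bigl(j\in R(\tau)\bigr)&\leqslant m_j(s),\\
\Prob\bigl(i,j\in R(\tau)\bigr)&\leqslant4m_i(s)m_j(s)\bigl(1-\rho_{ij}(s)\bigr).
\end{align*}
On the other hand, Eq.~\eqref{eq:gram} for the vectors $\vb*{u}_a(s)$ gives
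\[
\bigl(N(\tau)-k\bigr)_+\leqslant\frac12\sum_{a\neq b}\rho_{ab}(s)+\sum_a\|(1-P_k)\vb*{u}_a(s)\|^2,
\]
with $a,b\in R(\tau)$. Averaging, and using Eqs.~\eqref{eq:sum1} and \eqref{eq:sum2} at time $s$, we find
\[
\E\bigl(N(\tau)-k\bigr)_+\leqslant2V(s)+\df_k(s)\leqslant3\delta_k(s).
\]
By Eq.~\eqref{eq:main}, the difference in Eq.~\eqref{eq:uniform} equals $\df_k(\tau)-\E(N(\tau)-k)_+$. It thus lies between $-3\delta_k(s)$ and $\delta_k(s)$, which completes the proof.

\subsection{Summary}

The difference $\min(N,k)-\min(N,k-1)$ is the indicator of $N\geqslant k$. Subtracting Eq.~\eqref{eq:uniform} for $k-1$ from that for $k$, we arrive at
\begin{equation}
\bigl|\Prob\bigl(N(\tau)\geqslant k\bigr)-e^{\lambda_k\tau}\bigr|\leqslant13\,(\delta_{k-1}^*+\delta_k^*)
\label{eq:law}
\end{equation}
for all $\tau>0$ and $2\leqslant k\leqslant n$.

For an isolated mode, the fraction of graphs that retain at least $k$ metabasins thus follows the decay of $\vb*{v}_k$ itself. By Eq.~\eqref{eq:gap}, the error is linear in $r_{k-1}$ and $r_k$ apart from a logarithm. The relaxation time $-1/\lambda_k$ is read off, with a relative error of the same order, as the lag at which this fraction is $1/e$. In the example of Sec.~\ref{sec:fail}, we obtain $\Prob(N\geqslant2)=e^{-2\kappa\tau}+O(\kappa\ln\kappa^{-1})$, uniformly in $\alpha$ and $\tau$.

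\section{Discussion\label{sec:disc}}

In this section, we first explain why exponential weights repair the graph. We then extract accurate eigenvalues from a single realization, treat degenerate rates, and describe a variant in which roots are never recreated.

\subsection{Intuitive explanation}

Suppose that the states form funnels $A,B,\dots$ that are in perfect local equilibrium, so that $T_{ij}=\hat T_{AB}\,\pi_i/\pi(A)$ for $i\in A$ and $j\in B$. Then
\[
\max_{i\in A}\frac{T_{ij}}{\xi_i}=\frac{\hat T_{AB}}{\hat\xi_A},\qquad
\hat\xi_A=\min_{i\in A}\frac{\pi(A)\,\xi_i}{\pi_i},
\]
and the $\hat\xi_A$ are again independent exponential variables of unit mean. The rule \eqref{eq:g} is therefore invariant under lumping: it compares the total probabilities of the funnels, however many states each contains. In contrast, the unweighted graph compares the bottom of a foreign funnel with the second most populated state of the initial one. This is the origin of the factor $e^{-\beta\Delta}$ in Sec.~\ref{sec:fail}.

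\subsection{Correction formula for estimation of $\lambda_l$}

Let $R$ be the roots of one graph at lag $\tau$, and let $T_R$ be the $N\times N$ submatrix of $T$ on these states. For $t>0$, we set
\begin{equation}
\hat\lambda_l=\frac1t\ln\theta_l ,
\label{eq:formula}
\end{equation}
where $\theta_1\geqslant\dots\geqslant\theta_N$ are the eigenvalues of $T_R(\tau)^{-1}T_R(\tau+t)$. Such generalized eigenvalue problems are standard \cite{LW,NN}. What the graph adds is a choice of states for which the problem is provably well conditioned.

Let $0<\gamma\leqslant1/4$. We show that, with probability at least $1-5\delta_k-\df_k/\gamma$, we have $N=k$ and
\begin{equation}
0\leqslant\lambda_l-\hat\lambda_l\leqslant4\gamma/t
\label{eq:error}
\end{equation}
for all $l\leqslant k$ and all $t>0$.

Put $D=\sum_{a\in R}\|(1-P_k)\vb*{u}_a\|^2$, whose mean is $\df_k$ by Eqs.~\eqref{eq:sum1} and \eqref{eq:one}. By Eqs.~\eqref{eq:count} and \eqref{eq:Y} and Markov's inequality, the conditions $N=k$, $Y\leqslant1$, and $D\leqslant\gamma$ hold together with the stated probability. We assume them below.

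Since $T_{ab}(\tau+t)=\pi_a\langle\vb*{x}_a,T(t)\vb*{x}_b\rangle$, the $\theta_l$ are the Rayleigh--Ritz values of $T(t)$ on the span $U$ of the $\vb*{u}_a$. Hence, $\theta_l\leqslant e^{\lambda_lt}$.

The off-diagonal row sums of the Gram matrix are at most $Y/2$, and so its eigenvalues are at least $1/2$. For $\vb*{x}=\sum_ac_a\vb*{u}_a$, it follows that
\[
\|(1-P_k)\vb*{x}\|^2\leqslant D\sum_ac_a^2\leqslant2\gamma\|\vb*{x}\|^2 .
\]
The vectors of $U$ orthogonal to $\vb*{v}_{l+1},\dots,\vb*{v}_k$ form a subspace of dimension at least $l$, on which
\[
\langle\vb*{x},T(t)\vb*{x}\rangle\geqslant e^{\lambda_lt}\|P_k\vb*{x}\|^2\geqslant(1-2\gamma)e^{\lambda_lt}\|\vb*{x}\|^2 .
\]
The minimax principle gives $\theta_l\geqslant(1-2\gamma)e^{\lambda_lt}$. Since $-\ln(1-2\gamma)\leqslant4\gamma$, Eq.~\eqref{eq:error} follows.

For example, take $\tau=c/[(k-1)|\lambda_k|]$ with a small constant $c$. Then $\ds_k\leqslant c$ and $\df_k\leqslant ne^{-c/r_k}$. If $r_k$ is small enough that $\df_k\leqslant1/16$, we may choose $\gamma=\sqrt{\df_k}$. For $2\leqslant l\leqslant k$ and $t\geqslant1/|\lambda_l|$, we then have
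\begin{equation}
\frac{|\hat\lambda_l-\lambda_l|}{|\lambda_l|}\leqslant4\sqrt n\,e^{-c/(2r_k)}
\end{equation}
with probability at least $1-5c-6\sqrt{\df_k}$. The relative error is thus exponentially small in the separation of time scales, independently of $\vb*{\pi}$.

\subsection{Degenerate $\lambda_l$ cases}

Equations~\eqref{eq:main}, \eqref{eq:count}, \eqref{eq:proj}, and \eqref{eq:error} require no separation among the slow rates. Suppose further that the modes $k'<l\leqslant k$ form a degenerate or nearly degenerate group. By Eq.~\eqref{eq:uniform},
\[
\Bigl|\E\{\min(N,k)-\min(N,k')\}-\sum_{k'<l\leqslant k}e^{\lambda_l\tau}\Bigr|
\]
is at most $13(\delta_{k'}^*+\delta_k^*)$ at all $\tau$. The group therefore accounts for as many mergings as its multiplicity, and only the gaps at its two ends matter.

The corresponding eigenspace is obtained from the cores at times $s$ and $s'$ on the plateaus before and after these mergings. Equation~\eqref{eq:proj} gives
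\begin{multline}
\E\bigl\|\Pi(s)-\Pi(s')-(P_k-P_{k'})\bigr\|_F^2\\
\leqslant46\{\delta_k(s)+\delta_{k'}(s')\}.
\end{multline}
For $k'=k-1$, this identifies $\vb*{v}_k$ with the combination of local equilibria that is lost in the merging. It is a quantitative form of the correspondence observed in \cite{ONIS}.

\subsection{Monotone mergings}

Equation~\eqref{eq:law} concerns each lag separately, and we do not claim that $N(\tau)$ is monotone for fixed weights. Monotonicity does hold if the lag is exponentially distributed, that is, if $T(\tau)$ in Eq.~\eqref{eq:g} is replaced by
\[
G(\tau)=\int_0^\infty e^{-y}\,T(y\tau)\,dy=(1-\tau K)^{-1}.
\]

Let $H_{ji}(\tau)$ be the probability that a trajectory from $i$ reaches $j$ before the random lag ends. For $i\neq j$, it increases from $0$ to $1$ with $\tau$. The strong Markov property gives $G_{ji}=H_{ji}G_{jj}$, and hence $G_{ij}/G_{jj}=(\pi_i/\pi_j)H_{ji}$. State $j$ is thus a root as long as
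\[
\frac{\pi_j}{\xi_j}>\frac{\pi_i}{\xi_i}\,H_{ji}(\tau)\qquad\text{for all }i\neq j .
\]
Once violated, this condition is never restored, and only the state with the largest $\pi_j/\xi_j$ satisfies it forever. There are therefore exactly $n-1$ merging times $\tau_2\geqslant\dots\geqslant\tau_n$.

The derivations of Eqs.~\eqref{eq:main} and \eqref{eq:law} used only a positive stochastic matrix with detailed balance, fixed eigenvectors, and ordered positive eigenvalues that do not increase with $\tau$. They apply to $G$ with $\bar\lambda_l=(1-\lambda_l\tau)^{-1}$ and give
\begin{gather}
\sum_{k\geqslant2}\Prob(\tau_k>\tau)=\sum_{k\geqslant2}\frac1{1-\lambda_k\tau},\\
\Bigl|\Prob(\tau_k>\tau)-\frac1{1-\lambda_k\tau}\Bigr|\leqslant13\,(\delta_{k-1}^*+\delta_k^*).
\end{gather}
The median of an isolated merging time is then close to $-1/\lambda_k$.

The mean count is the same as for the forests of \cite{AG}, whose trees both coalesce and fragment as $\tau$ grows. The price of monotonicity is a weaker resolution. Here, $\delta_k\leqslant(k-1)|\lambda_k|\tau+n/(|\lambda_{k+1}|\tau)$, so that Eq.~\eqref{eq:gap} is replaced by $\delta_k^*\leqslant2\sqrt{nr_k}$.

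\section{conclusion}

We have studied the graph of most probable transitions of $T(\tau)$ with self-transitions and quenched exponential weights. The link between merging metabasins and relaxation modes, which is empirical for the unweighted graph and can fail for it, becomes the identity \eqref{eq:main} for every ergodic system with detailed balance.

The weighted graph has the following further properties. (a) One realization gives the number of slow modes and their span, with the errors \eqref{eq:count} and \eqref{eq:proj}. No eigenvector has to be computed, and the result can be checked with Eq.~\eqref{eq:cert}. (b) The mergings follow the decay of the corresponding modes at all lag times, as expressed by Eqs.~\eqref{eq:uniform} and \eqref{eq:law}. The constants are independent of the temperature, the landscape, and the number of states. (c) The roots yield all slow rates, degenerate or not, through Eq.~\eqref{eq:formula}, with exponentially small relative errors.

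Two limitations remain. Unlike Eq.~\eqref{eq:main}, the bounds in (a)--(c) are informative only when the spectrum has a gap. We have also taken $T(\tau)$ to be known exactly. The effect of sampling errors in a matrix estimated from trajectories is left for future work.

\end{document}
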